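\documentclass[12pt, reqno]{amsart}
\usepackage{amsfonts,amssymb,amsmath}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\cF}{\mathcal F}
\newcommand{\htE}{\widehat{E}}
\newcommand{\dhtE}{\widehat{\widehat{E}}{}}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PSL}{PSL}

\begin{document}

\title[The structure of shifted polyharmonic Maass forms]
{A Short Proof of the Structure Theorem for Shifted Polyharmonic Maass Forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Andersen, Lagarias and Rhoades decomposed the space $V_k^m(\lambda)$ of shifted
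polyharmonic Maass forms for $\PSL(2,\ZZ)$ into an $m$-dimensional Eisenstein
space and a space of generalized cusp forms, and bounded its dimension.
We give a short proof of their theorem for every even weight $k$ and every
$\lambda\in\CC$. It rests on one interior estimate and the ordinary Green identity,
and uses no Whittaker functions and no formula for the constant term of the
Eisenstein series. The proof also shows that the generalized cusp forms are the
ordinary ones, which determines the dimension exactly.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Lagarias and Rhoades \cite{LR16} determined the modular forms of moderate growth
for $\PSL(2,\ZZ)$ that are killed by a power of the Laplacian, and Andersen,
Lagarias and Rhoades \cite{ALR18} went on to allow a shift by an arbitrary
eigenvalue. This paper gives a simpler proof of the main theorem of \cite{ALR18}.

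For $k\in2\ZZ$ and $z=x+iy$ in the upper half-plane $\HH$, put
\[
\Delta_k:=y^2(\partial_x^2+\partial_y^2)-iky(\partial_x+i\partial_y)
=4y^{2-k}\,\partial_z\,y^k\,\partial_{\bar z}.
\]
A function $f$ has \emph{weight $k$} if $f(\frac{az+b}{cz+d})=(cz+d)^kf(z)$ for all
matrices in $\SL(2,\ZZ)$; this property is preserved by $\Delta_k$. It has
\emph{moderate growth} if $f(z)=O(y^A)$ as $y\to\infty$ for some $A$, uniformly in $x$.
The space $V_k^m(\lambda)$ of \emph{shifted polyharmonic Maass forms} of depth $m$
consists of the smooth functions of weight $k$ and moderate growth with
\[
(\Delta_k-\lambda)^mf=0 .
\]
The \emph{constant term} of $f$ is $f_\infty(y):=\int_0^1f(x+iy)\,dx$, and the space
of \emph{Maass cusp forms} is $S_k^1(\lambda):=\{f\in V_k^1(\lambda):f_\infty=0\}$.

Further examples come from the Eisenstein series and its two completions,
\begin{align*}
E_k(z,s)&:=\frac12\sum_{(c,d)\in\ZZ^2\setminus\{(0,0)\}}\frac{y^s}{|cz+d|^{2s}(cz+d)^k},\\
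\htE_k(z,s)&:=\pi^{-s-\frac k2}\,\Gamma\big(s+\tfrac k2+\tfrac{|k|}2\big)E_k(z,s),\\
\dhtE_k(z,s)&:=\big(s+\tfrac k2\big)\big(s+\tfrac k2-1\big)\htE_k(z,s).
\end{align*}
The last of these is entire in $s$. Choose $s_0$ with $\lambda=s_0(s_0+k-1)$, and
write $\dhtE_k^{[n]}(z;s_0)$ for its $n$-th derivative in $s$ at $s_0$.
Two subspaces of $V_k^m(\lambda)$ are defined in \cite[Sects.~6.2 and 7]{ALR18}.
The \emph{Eisenstein space} $E_k^m(\lambda)$ is the span of those
$\dhtE_k^{[n]}(z;s_0)$ that lie in $V_k^m(\lambda)$. For $m\ge2$, the space
$S_k^m(\lambda)$ of \emph{generalized cusp forms} consists of the
$f\in V_k^m(\lambda)$ such that
\begin{equation}\label{eq:Sdef}
(\Delta_k-\lambda)f\in S_k^{m-1}(\lambda)
\quad\text{and}\quad f_\infty\perp \widetilde E_\infty ,
\end{equation}
where $\widetilde E$ is the first nonzero $\dhtE_k^{[n]}(z;s_0)$. Orthogonality refers
to a fixed Hermitian inner product on the space of constant terms. A particular one
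is chosen in \cite{ALR18}; our proof works for any choice.

\begin{theorem}[Andersen--Lagarias--Rhoades {\cite[Theorem 1.1]{ALR18}}]\label{thm:main}
Let $k\in2\ZZ$, $m\ge1$ and $\lambda=s_0(s_0+k-1)\in\CC$.
\begin{enumerate}
\item $\dim V_k^m(\lambda)\le m+m\dim S_k^1(\lambda)<\infty$.
\item $V_k^m(\lambda)=E_k^m(\lambda)\oplus S_k^m(\lambda)$, and $\Delta_k-\lambda$
maps each summand into itself.
\item $\dim E_k^m(\lambda)=m$, with the following bases.
\begin{enumerate}
\item[(i)] If $\lambda\ne-(\frac{1-k}2)^2$, take $\dhtE_k^{[j+r]}(z;s_0)$ for
$0\le j<m$, where $r$ is the least index with $\dhtE_k^{[r]}(z;s_0)\not\equiv0$.
One has $r=1$ if $k\neq0$ and $\lambda=\frac k2(1-\frac k2)$, and $r=0$ otherwise.
\item[(ii)] If $\lambda=-(\frac{1-k}2)^2$, take $\dhtE_k^{[2j]}(z;s_0)$ for
$0\le j<m$. In this case all derivatives of odd order vanish identically.
\end{enumerate}
\item $\dim S_k^m(\lambda)\le m\dim S_k^1(\lambda)$.
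\end{enumerate}
\end{theorem}

The question raised after this theorem in \cite{ALR18} is whether $S_k^m(\lambda)$ is
always equal to $S_k^1(\lambda)$. Our proof answers it along the way.

\begin{theorem}\label{thm:sharp}
For all $k\in2\ZZ$, $m\ge1$ and $\lambda\in\CC$ one has $S_k^m(\lambda)=S_k^1(\lambda)$ and
\[
V_k^m(\lambda)=E_k^m(\lambda)\oplus S_k^1(\lambda).
\]
In particular $\dim V_k^m(\lambda)=m+\dim S_k^1(\lambda)$.
\end{theorem}

The idea is to decide everything in depth one, by asking which eigenfunctions can be
\emph{lifted}, that is, lie in $(\Delta_k-\lambda)V_k^2(\lambda)$. The Eisenstein series
can be lifted, indeed arbitrarily often, by differentiating in $s$. A nonzero cusp form
cannot, by Green's identity. So the Eisenstein series is not a cusp form, and a
$2\times2$ Wronskian shows that it spans $V_k^1(\lambda)$ modulo cusp forms. The same
two facts about lifting then show that each further depth adds exactly one dimension.

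The proof in \cite{ALR18} finds all polyharmonic Fourier coefficients. For this it
needs asymptotic expansions of the derivatives of Whittaker functions in their second
index, obtained from Mellin--Barnes integrals. It also evaluates the constant term of
$\htE_k$ case by case, takes the decomposition in depth one as known, and ends with a
recursive dimension count. None of these steps is used here.

That automorphic forms are spanned by cusp forms and derivatives of Eisenstein series
is known in great generality by work of Franke \cite{Fra98}, so we do not claim the
substance of Theorem~\ref{thm:sharp} as new. Its case $\lambda=0$ is in \cite{LR16}.
The closest earlier argument, and the simplest we know, is Hegde's recent direct proof
\cite{Heg26} of Franke's theorem for $\PSL(2,\ZZ)$ in weight $0$. Hegde assumes growth
bounds on all derivatives, and quotes from Borel \cite{Bor97} both the approximation of
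a form by its constant term and the finite dimensionality of $V_0^m(\lambda)$. He passes
to the orthogonal complement of the cusp forms, which contains the Eisenstein series.
He then derives a Green identity for the $m$-th power of the shifted Laplacian, builds
from it a skew form on the $2m$-dimensional space of possible constant terms, proves
this form nondegenerate, and shows that the actual constant terms are isotropic.
We share with him the use of Green's identity, but need only the case $m=1$ of this
construction, which is the Wronskian. The lifting argument replaces the orthogonal
decomposition and the whole construction for $m\ge2$. It treats all weights at once,
and we prove the two quoted facts instead of assuming them.

The individual tools are classical, and our contribution is this way of combining them.
The Green identity and its Wronskian consequence are the Maass--Selberg relation of
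Maass \cite{Maa49}, \cite[Chap.~IV]{Maa83}. The non-liftability of holomorphic cusp
forms is \cite[Proposition 6.6]{LR16}; compare the pairing of Bruinier and Funke
\cite{BF04}. The estimates of Section~\ref{sec:growth} are versions of standard ones
of Harish-Chandra, for which see \cite{Bor97}. The recursion in
Section~\ref{sec:taylor} appears in \cite{LR16} and \cite{ALR18}.

Section~\ref{sec:background} states the two standard facts that we use.
Section~\ref{sec:cusp} treats growth at the cusp and Green's identity,
Section~\ref{sec:taylor} treats the Taylor coefficients of the Eisenstein series, and
Section~\ref{sec:proof} proves both theorems. So that nothing about modular forms has
to be quoted, Appendix~\ref{app:theta} verifies the classical properties of $E_k(z,s)$.

\subsection*{Notation}
We fix $k$, $\lambda$ and $s_0$, and abbreviate
\[
D:=\Delta_k-\lambda,\qquad V^m:=V_k^m(\lambda),\qquad E^m:=E_k^m(\lambda),
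\qquad S:=S_k^1(\lambda).
\]
The standard fundamental domain is $\cF=\{z\in\HH:|x|\le\frac12,\ |z|\ge1\}$, and
$\cF_Y$ is its part with $y\le Y$.

\section{Background Results}\label{sec:background}

\subsection{Non-holomorphic Eisenstein series}
The following facts go back to Maass \cite[Chap.~IV]{Maa83}. They are proved in
Appendix~\ref{app:theta}.

\begin{proposition}\label{prop:eis}
{\rm (Properties of the Eisenstein series)}
\begin{enumerate}
\item $\dhtE_k(z,s)$ extends to a smooth function on $\HH\times\CC$, entire in $s$.
It has weight $k$, has moderate growth uniformly for $s$ in compact sets, and satisfies
$\Delta_k\dhtE_k=s(s+k-1)\dhtE_k$.
\item $\dhtE_k(z,s)=\dhtE_k(z,1-k-s)$.
\item If $k\ne0$, then $\htE_k$ is entire in $s$, and $\htE_k(\cdot,s)\not\equiv0$ for
every $s$. If $k=0$, then $\dhtE_0(\cdot,s)\not\equiv0$ for every $s$.
\end{enumerate}
\end{proposition}

\subsection{Elliptic regularity}
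Let $P$ be an elliptic operator with smooth coefficients on an open set $U\subset\RR^2$.
Then every distribution solution of $Pv=0$ is smooth \cite[Chap.~6]{Fol95}.
Hence the bounded solutions form a Banach space under the supremum norm, and by the
closed graph theorem its inclusion in $C^\infty(U)$ is continuous. This is the usual
interior estimate: for $p\in U$ and $a,b\ge0$ there is a constant $C$ such that
\begin{equation}\label{eq:interior}
|\partial_x^a\partial_y^b v(p)|\le C\sup_U|v|\qquad\text{whenever } Pv=0 .
\end{equation}

\section{Behavior at the Cusp}\label{sec:cusp}

\subsection{Growth of derivatives}\label{sec:growth}
The operator $D^m$ is elliptic and commutes with the substitutions $w\mapsto x+yw$.
Applying \eqref{eq:interior} to $v(w)=f(x+yw)$ on the disk $|w-i|<\frac12$, with $p=i$, gives
\begin{equation}\label{eq:scaled}
y^{a+b}\,|\partial_x^a\partial_y^bf(z)|\le C\sup_{|w-z|<y/2}|f(w)|
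\qquad(f\in V^m,\ z\in\HH),
\end{equation}
with $C$ independent of $f$ and $z$. We combine this with the elementary inequality
\begin{equation}\label{eq:meanzero}
\sup|h|\le\sup|h'|\qquad\text{for smooth $h$ of period $1$ and mean zero.}
\end{equation}

\begin{lemma}\label{lem:growth}
{\rm (Growth and finiteness)}
\begin{enumerate}
\item Let $f\in V^m$. All derivatives of $f$ have moderate growth, so $Df\in V^{m-1}$.
The function $f-f_\infty$ and its derivatives are $O(y^{-N})$ as $y\to\infty$, for every $N$.
\item The space $S$ is finite dimensional.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) If $f=O(y^A)$, then $\partial_x^a\partial_y^bf=O(y^{A-a-b})$ by \eqref{eq:scaled}.
Using \eqref{eq:meanzero} $N\geq1$ times in the variable $x$, we get
\[
\sup_x|\partial_x^a\partial_y^b(f-f_\infty)|\le\sup_x|\partial_x^{a+N}\partial_y^bf|=O(y^{A-N}).
\]

(2) Let $0\ne\varphi\in S$; the constants $C_1,C_2$ below do not depend on $\varphi$.
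The invariant function $y^{k/2}|\varphi|$ tends to $0$ at the cusp by (1), so it attains
its maximum $M$ at a point $z_1=x_1+iy_1\in\cF$. By \eqref{eq:scaled},
$|\varphi_x|+|\varphi_y|\le C_1My^{-k/2-1}$ on $\HH$. Now \eqref{eq:meanzero} on the
line $y=y_1$ gives $y_1\le C_1$. Thus $z_1$ lies in the fixed rectangle
$R=[-\frac12,\frac12]\times[\frac12,C_1]$, and
$|\varphi_x|+|\varphi_y|\le C_2|\varphi(z_1)|$ on $R$. So $\varphi$ has no zero in $R$
at distance less than $1/C_2$ from $z_1$. Choose a finite set $Z\subset R$ that comes
this close to every point of $R$. Then restriction to $Z$ is injective on $S$.
\end{proof}

\subsection{Green's identity}
Let $f\in V_k^m(\lambda)$ and $g\in V_k^m(\mu)$, with any $\mu\in\CC$. The $1$-form
\[
\omega:=2iy^k\big(\bar g\,f_{\bar z}\,d\bar z+f\,\overline{g_{\bar z}}\,dz\big)
\]
is $\SL(2,\ZZ)$-invariant, since $f_{\bar z}\,d\bar z$ transforms by the same factor
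$(cz+d)^k$ as $f$, and likewise for $g$. From
$\Delta_k=4y^{2-k}\partial_zy^k\partial_{\bar z}$ we find
$d\omega=(\bar g\,\Delta_kf-f\,\overline{\Delta_kg})\,y^{k-2}dx\wedge dy$.
Apply Stokes' theorem on $\cF_Y$. The sides cancel in pairs, except for the top one, and
there Lemma~\ref{lem:growth}(1) lets us replace $f$ and $g$ by their constant terms.
Thus, as $Y\to\infty$,
\begin{equation}\label{eq:green}
\int_{\cF_Y}\big(\bar g\,\Delta_kf-f\,\overline{\Delta_kg}\big)\,y^{k-2}\,dx\,dy
=Y^k\big(f_\infty'\overline{g_\infty}-f_\infty\overline{g_\infty'}\big)(Y)+o(1).
\end{equation}

\begin{proposition}\label{prop:key}
{\rm (Cusp forms in $V^1$)}
\begin{enumerate}
\item No nonzero cusp form can be lifted: $S\cap DV^2=\{0\}$.
\item $\dim V^1/S\le1$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Let $0\ne\varphi\in S$ and take $g=\varphi$, so that the right side of
\eqref{eq:green} tends to $0$. The choice $f=\varphi$ shows that $\lambda$ is real.
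If now $f\in V^2$ and $Df=\varphi$, the integrand is $|\varphi|^2y^{k-2}$, a contradiction.

(2) Let $f,h\in V^1$, and take $g(z)=\overline{h(-\bar z)}$. Then
$g\in V_k^1(\bar\lambda)$ and $\overline{g_\infty}=h_\infty$. The integrand in
\eqref{eq:green} vanishes, so $y^k(f_\infty'h_\infty-f_\infty h_\infty')\to0$. But
$f_\infty$ and $h_\infty$ both solve $y^2v''+kyv'=\lambda v$, so this expression is
constant. Hence their Wronskian is zero, and they are linearly dependent.
\end{proof}

\section{Taylor Coefficients of Eisenstein Series}\label{sec:taylor}

Put $a_n:=\frac1{n!}\dhtE_k^{[n]}(\cdot\,;s_0)$ and $\beta:=2s_0+k-1$. Note that $\beta=0$
exactly when $\lambda=-(\frac{1-k}2)^2$. With $r\in\{0,1\}$ the value listed in
Theorem~\ref{thm:main}(3)(i), define for $j\ge0$
\[
u_j:=a_{j+r}\quad\text{if }\beta\ne0,\qquad\qquad u_j:=a_{2j}\quad\text{if }\beta=0 .
\]

\begin{lemma}\label{lem:chain}
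{\rm (The Eisenstein chain)}
The $a_n$ that are not among the $u_j$ vanish, and $u_0\ne0$. For each $j$ we have
$u_j\in V^{j+1}$, and $D^ju_j$ is a nonzero multiple of $u_0$. Consequently
$u_0,\dots,u_{m-1}$ is a basis of $E^m$, and $DE^m\subset E^m$.
\end{lemma}

\begin{proof}
The factor $(s+\frac k2)(s+\frac k2-1)$ vanishes at $s_0$ exactly when
$\lambda=\frac k2(1-\frac k2)$. The zero is then simple, and $\beta=\pm1$. So
Proposition~\ref{prop:eis}(3) shows that $a_0\ne0$, unless $k\ne0$ and
$\lambda=\frac k2(1-\frac k2)$, in which case $a_0=0\ne a_1$. If $\beta=0$, then
$\dhtE_k$ is even in $s-s_0$ by Proposition~\ref{prop:eis}(2), so $a_n=0$ for odd $n$.
This proves the first assertion.

By Proposition~\ref{prop:eis}(1) and Cauchy's formula, each $a_n$ is smooth, of weight $k$
and of moderate growth. Comparing coefficients in
$D\dhtE_k=\big(\beta(s-s_0)+(s-s_0)^2\big)\dhtE_k$ gives, with $u_{-1}=u_{-2}=0$,
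\[
Du_j=\beta u_{j-1}+u_{j-2}\quad\text{if }\beta\ne0,\qquad\qquad
Du_j=u_{j-1}\quad\text{if }\beta=0 .
\]
Hence $D^ju_j$ equals $\beta^ju_0$ or $u_0$ respectively, and $D^{j+1}u_j=0$. So
$u_j\in V^{j+1}\setminus V^j$, and the rest follows.
\end{proof}

\section{Proofs of Theorems \ref{thm:main} and \ref{thm:sharp}}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
The nonzero form $u_0$ is a multiple of $Du_1$, so $u_0\notin S$ by
Proposition~\ref{prop:key}(1). Proposition~\ref{prop:key}(2) then gives
\begin{equation}\label{eq:depthone}
V^1=\CC u_0\oplus S .
\end{equation}

\emph{Claim 1}: $V^m=E^m\oplus S$.

Let $m\ge2$ and $f\in V^m$, so that $D^{m-1}f\in V^1$. By \eqref{eq:depthone} and
Lemma~\ref{lem:chain}, there is $c\in\CC$ with $D^{m-1}(f-cu_{m-1})\in S$. This cusp form
lies in $DV^2$, so it is zero. Thus $V^m=\CC u_{m-1}\oplus V^{m-1}$, the sum being direct
because $u_{m-1}\notin V^{m-1}$. The claim follows from \eqref{eq:depthone} by induction.

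\emph{Claim 2}: $S_k^m(\lambda)=S$.

Assume this for $m-1$. By Proposition~\ref{prop:key}(1), the first condition in
\eqref{eq:Sdef} then says that $Df=0$, that is, $f=cu_0+\varphi$ with $c\in\CC$ and
$\varphi\in S$. Since $\widetilde E=u_0$ has nonzero constant term, the second condition
says that $c=0$.

The dimension formula follows from Claim 1 and Lemma~\ref{lem:chain}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Part (3) is Lemma~\ref{lem:chain}. Parts (1), (2) and (4) follow from
Theorem~\ref{thm:sharp}, since $\dim S<\infty$ by Lemma~\ref{lem:growth}(2),
$DE^m\subset E^m$, and $DS=\{0\}$.
\end{proof}

\begin{remark}
We showed that $u_0$ has a nonzero constant term without computing it. For $k=0$ and
$s_0=\frac{1+it}2$ with $t\neq0$ real, the explicit formula for that constant term shows
this fact to be equivalent to $\zeta(1+it)\ne0$. Proving the latter by means of Eisenstein
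series is a well-known idea; see Jacquet and Shalika \cite{JS76}.
\end{remark}

\appendix

\section{Classical properties of the Eisenstein series}\label{app:theta}

We prove Proposition~\ref{prop:eis} by the theta function method of Riemann and Hecke.
Let $\kappa=|k|$, and let $\epsilon=\pm1$ satisfy $k=\epsilon\kappa$. For $t>0$ put
\[
\Theta(z,t):=\sum_{c,d\in\ZZ}\Big(\frac{t\,(cx+d-i\epsilon cy)}{\sqrt y}\Big)^{\kappa}
e^{-\pi t^2|cz+d|^2/y}.
\]
The term $c=d=0$ equals $\delta$, where $\delta=1$ if $k=0$ and $\delta=0$ otherwise.
Write $q=2s+k$. For large $\operatorname{Re}s$, termwise integration gives
\begin{equation}\label{eq:mellin}
\pi^{-\kappa/2}y^{k/2}\htE_k(z,s)=\int_0^\infty\big(\Theta(z,t)-\delta\big)\,t^{q}\,\frac{dt}t .
\end{equation}
Apply Poisson summation in $d$, complete the square, and replace $c$ by $\epsilon c$.
The result is
\begin{equation}\label{eq:poisson}
t\,\Theta(z,t)=\sqrt y\sum_{c,n\in\ZZ}H\big(\sqrt y\,(ct+n/t)\big)\,
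e^{-\pi y(c^2t^2+n^2/t^2)}\,e^{2\pi i\epsilon cnx},
\end{equation}
where $H(a):=\int_\RR(v-ia)^\kappa e^{-\pi v^2}dv$ is an even polynomial with leading
term $(-1)^{k/2}a^\kappa$.

\begin{proof}[Proof of Proposition~\ref{prop:eis}]
(1) and (2). Interchanging $c$ and $n$ in \eqref{eq:poisson} shows that
$\Theta(z,1/t)=t^2\Theta(z,t)$. Splitting \eqref{eq:mellin} at $t=1$ therefore gives
\begin{equation}\label{eq:split}
\pi^{-\kappa/2}y^{k/2}\htE_k(z,s)
=\int_1^\infty\big(\Theta(z,t)-\delta\big)\big(t^{q}+t^{2-q}\big)\frac{dt}t
+\frac{\delta}{2s(s-1)} .
\end{equation}
As $t\to\infty$, the function $\Theta-\delta$ and its derivatives in $x,y$ decay
exponentially, locally uniformly in $z$. So the integral is smooth in $(z,s)$ and entire
in $s$. The right side of \eqref{eq:split} is unchanged by $s\mapsto1-k-s$, which gives (2).
For $z\in\cF$ we have $|cz+d|^2\ge\frac12(c^2+d^2)$, whence
$\Theta-\delta=O(y^Nt^{-2N})$ for each $N\ge2$. Taking $N$ large gives moderate growth,
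uniformly for $s$ in a compact set. For large $\operatorname{Re}s$, the weight $k$
transformation law and the eigenvalue equation are read off from the series $E_k(z,s)$,
whose terms are multiples of weight $k$ translates of $y^s$. They extend to all $s$ by
analytic continuation.

(3) By \eqref{eq:split}, $\htE_k$ is entire if $k\ne0$, while
$\dhtE_0(z,0)=\dhtE_0(z,1)=\frac12$. It remains to show that $\htE_k(\cdot,s)\not\equiv0$
when $s$ is not a pole. Only the pairs $(c,n)=\pm(1,1)$ contribute to the coefficient of
$e^{2\pi i\epsilon x}$ in \eqref{eq:poisson}. So this Fourier coefficient of the left side
of \eqref{eq:mellin} is, for large $\operatorname{Re}s$ and then by continuation,
\[
2\sqrt y\int_0^\infty H\big(\sqrt y\,(t+1/t)\big)\,e^{-\pi y(t^2+t^{-2})}\,t^{q-1}\,\frac{dt}t .
\]
With $t=e^{v/\sqrt y}$ this becomes
\[
2e^{-2\pi y}\int_\RR H\Big(2\sqrt y\cosh\frac v{\sqrt y}\Big)
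\exp\Big(-4\pi y\sinh^2\frac v{\sqrt y}+\frac{(q-1)v}{\sqrt y}\Big)\,dv .
\]
For $y\ge1$ the integrand, divided by $(4y)^{\kappa/2}$, is bounded by $Ce^{C|v|-4\pi v^2}$,
and it tends to $(-1)^{k/2}e^{-4\pi v^2}$ as $y\to\infty$. Hence the coefficient is
asymptotic to $(-1)^{k/2}(4y)^{\kappa/2}e^{-2\pi y}$, and is not identically zero.
\end{proof}

\end{document}
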